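# Local dimension, connectivity and homotopy type of higher rank tropicalizations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Banerjee showed that the tropicalization of a $d$-dimensional variety over an $n$-dimensional local field is a polyhedral complex of dimension $nd$ that need not be pure. We determine exactly which sets of local dimensions occur. We prove that the points of local dimension at least $k$ are connected through dimension $k-\lfloor k/d\rfloor$, and that this bound is optimal for all $n,d,k$. We also prove that the tropicalization has the homotopy type of a complex of dimension at most $d$, and of a wedge of spheres in the case of a hypersurface. The bounds hold over every field with a valuation in $\mathbb R^n_{\rm lex}$.

## 1. Introduction

Let $\Gamma=\mathbb R^n$, ordered lexicographically with the first coordinate dominant. Let $K$ be a field with a valuation $v:K^\times\to\Gamma$, not necessarily surjective. Let $X\subset\mathbb G_m^m$ be a geometrically irreducible closed $K$-subvariety of dimension $d\ge1$.

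Choose an algebraically closed valued extension $L$ of $K$ with value group $\Gamma$, and put
$$\operatorname{Trop}(X)=v(X(L))\subset\Gamma^m=\mathbb R^{mn},\qquad B(X)=\overline{\operatorname{Trop}(X)}.$$
These sets do not depend on $L$, by (1) below. All closures are Euclidean. Over an $n$-dimensional local field, $B(X)$ is Banerjee's tropicalization (Remark 3.2).

### Previous results

For $n=1$, the set $B(X)$ is a polyhedral complex of pure dimension $d$ [BG]. It is connected [EKL] and connected through codimension one [BJSST, CP]. It stays so after deleting fewer than $d-\ell$ closed facets, where $\ell$ is the dimension of the lineality space [MY, G+]. Lee [L] recently proved a combinatorial counterpart of the last result.

For $n\ge2$ the following is known.

* Banerjee [B] showed that, over an $n$-dimensional local field, $B(X)$ is a rational polyhedral complex of dimension $nd$. He also gave a non-pure example.
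* Aroca [A] extended Kapranov's theorem on hypersurfaces to arbitrary rank.
* Foster and Ranganathan [FR] proved that $\operatorname{Trop}(X)$ and $B(X)$ are path connected, answering a question of Banerjee. They also showed that $\operatorname{Trop}(X)$ is definable and definably connected. Ducros [D] has related model-theoretic results.
* Joswig and Smith [JS] described $B(X)$ for hypersurfaces in terms of ordinary polyhedra. They work in rank two and note that the description extends to any rank.

See [AI, Ga] for further work in higher rank.

### New results

The *local dimension* of a polyhedral set at a point is the largest dimension of a cell containing that point. We put $\dim\emptyset=-1$.

**Theorem 1.** *The set $B(X)$ is the support of a finite polyhedral complex of dimension $nd$ with rational slopes. The complex can be taken rational if $v(K^\times)\subset\mathbb Q^n$. Moreover:*

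*(a) The local dimension of $B(X)$ is everywhere at least $d$.*

*(b) Let $d\le k\le nd$, and let $Z$ be a finite union of closed polyhedra with*
$$\dim Z<k-\lfloor k/d\rfloor .$$
*Any two points of $B(X)\setminus Z$ at which $B(X)$ has local dimension at least $k$ are joined by a piecewise linear path in $B(X)\setminus Z$. Apart from its endpoints, the path can be taken in $\operatorname{Trop}(X)$.*

*(c) $B(X)$ is homotopy equivalent to a finite CW complex of dimension at most $d$. If $X$ is a hypersurface whose Newton polytope has dimension $r$, then $B(X)$ is homotopy equivalent to a wedge of $(r-1)$-spheres, possibly a point.*

Each part is best possible.

**Theorem 2.** *Suppose $\mathbb Z^n\subset v(K^\times)$, as holds for an $n$-dimensional local field. For each $d\ge1$, each of the following occurs for some geometrically irreducible hypersurface $X\subset\mathbb G_m^{d+1}$ over $K$.*

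*(a) The set of local dimensions of $B(X)$ is any prescribed set $D$ with $nd\in D\subset\{d,\dots,nd\}$.*

*(b) For any prescribed $k$ with $d\le k\le nd$, a polyhedral subset of dimension $k-\lfloor k/d\rfloor$ separates two points of local dimension at least $k$.*

*(c) $H_d(B(X);\mathbb Z)\ne0$.*

Take $Z$ to be a skeleton in Theorem 1(b). Then any two maximal cells of dimension at least $k$ are joined by a chain of maximal cells whose consecutive intersections have dimension at least $k-\lfloor k/d\rfloor$. For $n=1$ this is the theorem of [CP]. The case $Z=\emptyset$ gives the path connectivity of [FR] for irreducible varieties.

In particular, the $nd$-dimensional cells are always connected through dimension $n(d-1)$, although other maximal cells may have dimension as small as $d$. Transferring [CP] formally to higher rank would give only $d-1$.

Part (b) comes from a level-by-level statement, Theorem 4.2, which also refines [CP] in rank one.

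**Corollary 3.** *Let $n=1$ and $0\le r\le d-1$. Give $\operatorname{Trop}(X)$ any finite polyhedral structure with rational slopes. Any two facets whose recession cones have dimension at least $r$ are connected through ridges whose recession cones have dimension at least $r$.*

The opening assertions of Theorem 1 and part (a) are elementary extensions of [B, JS], and we include their short proofs. The main contributions are Theorem 1(b), Theorem 1(c), Theorem 2, Theorem 4.2 and Corollary 3. To my knowledge these are new.

### Results used

We use quantifier elimination for two theories:

* nonzero divisible ordered abelian groups;
* algebraically closed nontrivially valued fields, in the language with a field sort and a value group sort [HHM, Theorem 2.1.1].

We use Bertini's theorem in the following form [J, Théorème 6.3]. If $Y$ is geometrically irreducible and $Y\to\mathbb A^N$ has image of dimension at least $2$, then the preimage of a general hyperplane is geometrically irreducible of codimension one.

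Finally, we use these facts about subvarieties of tori over an algebraically closed field with value group $\mathbb R$.

* **(R1)** If $Y$ is irreducible, then $\operatorname{Trop}(Y)$ is a connected finite union of polyhedra of dimension $\dim Y$ [BG, EKL, CP].
* **(R2)** A dominant monomial map $Y\to\mathbb G_m^e$ induces a surjection $\operatorname{Trop}(Y)\to\mathbb R^e$ [MS, Corollary 3.2.13].
* **(R3)** If $f=\sum c_ux^u$, then $\operatorname{Trop}(V(f))$ is the set where $\min_u(v(c_u)+u\cdot w)$ is attained at least twice (Kapranov; see [EKL]).
* **(R4)** Let $Y,Y'$ be pure-dimensional. If $\operatorname{Trop}(Y)\cap\operatorname{Trop}(Y')$ has codimension $\operatorname{codim}Y+\operatorname{codim}Y'$ near one of its points $w$, then $w\in\operatorname{Trop}(Y\cap Y')$ [OP, Theorem 1.1].

## 2. Cells and transfer from rank one

The methods of this section are standard in the model theory of valued fields; compare [D, FR].

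Let $K_0\subset K$ be a finitely generated field over which $X$ is defined. Apply quantifier elimination to the formula "there is $x\in X$ with $v(x)=w$", treating the coefficients of the equations of $X$ as free variables. Then substitute the actual coefficients. Each atomic formula either has a truth value independent of the valuation and of $w$, or becomes a sign condition on $u\cdot w+v(c)$ with $u\in\mathbb Z^m$ and $c\in K_0^\times$.

We obtain pairs $(u_i,c_i)\in\mathbb Z^m\times K_0^\times$ for $1\le i\le N$, and a set $\mathcal S\subset\{0,\pm1\}^N$, such that
$$\operatorname{Trop}_{v'}(X)=\bigl\{w:\ \bigl(\operatorname{sign}(u_i\cdot w+v'(c_i))\bigr)_i\in\mathcal S\bigr\}.\tag{1}$$
This holds for **every** valuation $v'$ of $K_0$ with values in any nonzero divisible ordered group. We are free to enlarge $K_0$ and to add further pairs $(u_i,c_i)$.

An *arrangement* is a finite list of maps $\lambda_i(w)=u_i\cdot w+\gamma_i$ from $\Gamma^m$ to $\Gamma$, with $u_i\in\mathbb R^m$ and $\gamma_i\in\Gamma$. Its *cells* are the nonempty sets
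$$C=\{w:\operatorname{sign}\lambda_i(w)=s_i\text{ for all }i\},\qquad s\in\{0,\pm1\}^N .$$
For a cell $C$ with sign vector $s$, put
$$\operatorname{lin}C=\{x\in\mathbb R^m: u_i\cdot x=0\text{ whenever }s_i=0\},$$
$$\operatorname{rec}C=\{x\in\operatorname{lin}C: s_i\,u_i\cdot x\ge0\text{ for all }i\}.$$
Write $C'\le C$ if $s_i'\in\{0,s_i\}$ for all $i$. These notions depend only on the sign vectors and the $u_i$. For $n=1$ they are the direction space, the recession cone and the face relation of the polyhedra $\overline C$.

Take $\gamma_i=v(c_i)$, and let $\Sigma$ be the set of cells contained in $\operatorname{Trop}(X)$. By (1), their union is $\operatorname{Trop}(X)$. Call $C\in\Sigma$ a *facet* if $\dim\operatorname{lin}C=d$, and a *ridge* if $\dim\operatorname{lin}C=d-1$.

**Lemma 2.1 (Transfer).** *Let $\theta(t_1,\dots,t_N)$ be a first-order formula in the language of ordered groups. There is a valuation $v':K_0^\times\to\mathbb R$ such that $\theta(v(c_1),\dots,v(c_N))$ holds in $\Gamma$ if and only if $\theta(v'(c_1),\dots,v'(c_N))$ holds in $\mathbb R$.*

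*In particular, if $\theta$ holds for all real valuations of $K_0$, then it holds for $v$.*

*Proof.* By quantifier elimination, $\theta$ is a Boolean combination of sign conditions on integer linear forms in the $t_i$. So it suffices to arrange $\operatorname{sign}v'(b)=\operatorname{sign}v(b)$ for finitely many given $b\in K_0^\times$.

Add field generators of $K_0$ to this list. Invert elements where necessary, so that $v(b)\ge0$ for all of them. Let $A$ be the ring they generate, and let $\mathfrak p$ be the intersection of $A$ with the maximal ideal of $v$. Then $A_{\mathfrak p}$ is a Noetherian local domain with fraction field $K_0$.

If $A_{\mathfrak p}$ is a field, take $v'$ trivial. Otherwise it is dominated by a discrete valuation ring of $K_0$ [St, Tag 00PH], and we take the corresponding valuation. In both cases $v'$ is positive on $\mathfrak p\setminus\{0\}$ and zero on $A\setminus\mathfrak p$. ∎

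**Lemma 2.2.** *Every $C\in\Sigma$ satisfies $C\le P$ for some facet $P$. There is a facet $Q$ such that $\operatorname{rec}Q$ spans $\operatorname{lin}Q$.*

*Proof.* By Lemma 2.1, some real valuation has exactly the same nonempty sign vectors as $v$. So we may assume $n=1$. The first claim then follows from (R1).

Some coordinate projection $\pi:X\to\mathbb G_m^d$ is dominant. By (R2), the polyhedra $\pi(\overline P)$, with $P$ a facet, cover $\mathbb R^d$. There are finitely many, so their recession cones $\pi(\operatorname{rec}P)$ also cover $\mathbb R^d$. One of these cones has dimension $d$. ∎

Including the coefficients of $f$ among the $c_i$, we see from Lemma 2.1 that (R3) holds for every $n$. This recovers Aroca's theorem [A] in our setting.

## 3. The Euclidean shape of a cell

A point $w\in\Gamma^m$ has *coordinates* $w^1,\dots,w^m\in\Gamma$ and *levels* $w_1,\dots,w_n\in\mathbb R^m$. The $j$-th component of $\lambda_i(w)$ is $\lambda_{ij}(w_j)=u_i\cdot w_j+\gamma_{ij}$. The next lemma is a version, for arbitrary cells, of the description of hypersurfaces in [JS].

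**Lemma 3.1.** *Let $C$ be a cell of an arrangement. There are nonempty relatively open polyhedra $\sigma_j(C)\subset\mathbb R^m$ such that*
$$\prod_{j=1}^n\sigma_j(C)\ \subset\ C\ \subset\ \prod_{j=1}^n\overline{\sigma_j(C)}=\overline C .$$
*Their direction spaces $V_j(C)$ satisfy*
$$\operatorname{rec}C\subset V_1(C)\subset\dots\subset V_n(C)=\operatorname{lin}C .$$
*If $C'<C$, then $C'\subset\overline C$ and $\dim\overline{C'}<\dim\overline C$.*

*Proof.* Let $s$ be the sign vector of $C$. If $s_i\neq0$, let $\ell_i$ be the least $j$ such that $\lambda_{ij}(w_j)$ is not identically zero on $C$. If $s_i=0$, put $\ell_i=n+1$. Define
$$\sigma_j(C)=\{x:\ \lambda_{ij}(x)=0\text{ if }\ell_i>j,\quad s_i\lambda_{ij}(x)>0\text{ if }\ell_i=j\}.$$
For $s_i\ne0$, the function $s_i\lambda_{i\ell_i}$ is nonnegative on $C$ and positive somewhere on $C$. Since $C$ is convex, averaging gives a point of $C$ at which all these functions are positive. Thus each $\sigma_j(C)$ is nonempty, and its closure is obtained by weakening the strict inequalities. Both inclusions now follow from the definition of the lexicographic order.

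We have $V_j(C)=\bigcap_{\ell_i>j}u_i^\perp$. These spaces increase with $j$, and the last is $\operatorname{lin}C$. The cell $C$ is stable under adding $(x,0,\dots,0)$ with $x\in\operatorname{rec}C$, so $\operatorname{rec}C\subset V_1(C)$.

Suppose $C'<C$. The open segment from a point of $C'$ to a point of $C$ lies in $C$, so $C'\subset\overline C$. Some $\lambda_i$ vanishes on $C'$ but not on $C$, so the dimension drops. ∎

Put $d_j(C)=\dim V_j(C)$. Then
$$\dim\overline C=d_1(C)+\dots+d_n(C).\tag{2}$$

**Proof of the opening assertions of Theorem 1 and of (a).** By Lemmas 2.2 and 3.1, $B(X)$ is the union of the polyhedra $\overline P$, with $P$ a facet. These are defined by integer linear forms with constants $\gamma_{ij}$. Subdividing by all their defining hyperplanes gives the required complex.

For a facet $P$ we have $0\le d_j(P)\le d_n(P)=d$. So $d\le\dim\overline P\le nd$ by (2). The facet $Q$ of Lemma 2.2 has $d_j(Q)=d$ for all $j$, so $\dim\overline Q=nd$. ∎

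**Remark 3.2.** Let $K$ be an $n$-dimensional local field. Banerjee's tropicalization is the closure of $v(X(K^{\rm al}))$, up to reversing the order of the levels. By (1), we have $v(X(K^{\rm al}))=\operatorname{Trop}(X)\cap\mathbb Q^{mn}$. By Lemma 3.1, this set is dense in $B(X)$.

Banerjee assumes only that $X$ is irreducible over $K$. The valuation of $K$ is Henselian, being a composite of Henselian valuations. The geometric components of $X$ are Galois conjugate, so they all have the same tropicalization. Hence Theorem 1 covers his setting.

## 4. Connectivity

We cut $X$ down to an irreducible curve, following an idea of [BJSST, CP]. The new point is to choose the curve so that its tropicalization meets two given facets and misses every cell that is too small at some level.

Let $\varphi_1,\dots,\varphi_{d-1}\in\mathbb Z^m$ be nonzero and different from the standard basis vectors. Write $\varphi(w)=(\varphi_a\cdot w)_a$. For $y\in\Gamma^{d-1}$ and $z=(z_{ab})\in\Gamma^{(d-1)m}$, let $H_a\subset\Gamma^m$ be the set where the minimum of
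$$y_a,\quad \varphi_a\cdot w,\quad z_{a1}+w^1,\ \dots,\ z_{am}+w^m\tag{3}$$
is attained at least twice. Put $M(y,z)=H_1\cap\dots\cap H_{d-1}$. If $d=1$, this is all of $\Gamma^m$.

**Lemma 4.1.** *Let $P,Q$ be facets such that $\varphi$ has rank $d-1$ on both $\operatorname{lin}P$ and $\operatorname{lin}Q$. Suppose $p\in P$ and $q\in Q$ satisfy*
$$\varphi(p)=\varphi(q)=y,\qquad z_{ab}+p^b>y_a,\qquad z_{ab}+q^b>y_a\quad\text{for all }a,b.\tag{4}$$
*Then $P$ and $Q$ are joined by a sequence of cells of $\Sigma$, each meeting $M(y,z)$, in which consecutive cells are comparable under $\le$.*

*Proof.* There are finitely many sign vectors, and finitely many sequences of them without repetition. So, for fixed $\varphi$, the lemma is a first-order statement about $v(c_1),\dots,v(c_N)$. By Lemma 2.1 we may assume $n=1$. We work over an algebraically closed field $L$ with value group $\mathbb R$.

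Consider Laurent polynomials
$$g_a=\alpha_a+\beta_ax^{\varphi_a}+\sum_b\zeta_{ab}x_b,\qquad v(\alpha_a)=y_a,\quad v(\beta_a)=0,\quad v(\zeta_{ab})=z_{ab}.$$
Each coefficient ranges over an infinite set, so the allowed coefficient vectors are Zariski dense. The map $x\mapsto(x^{\varphi_a},x)$ is injective. Put $X_0=X_L$. By Bertini's theorem we can choose $g_1,\dots,g_{d-1}$ successively so that $X_a=X_{a-1}\cap V(g_a)$ is irreducible of dimension $d-a$.

By (R1) and (R3), the set $T=\operatorname{Trop}(X_{d-1})$ is a connected subset of $\operatorname{Trop}(X)\cap M(y,z)$.

Near $p$, the set $\operatorname{Trop}(X)$ equals the affine span $\operatorname{aff}P$. By (4), near $p$ the set $\operatorname{Trop}(V(g_a))$ equals the hyperplane $\varphi_a\cdot w=y_a$. The rank hypothesis and (R4) show, by induction on $a$, that near $p$
$$\operatorname{Trop}(X_a)=\operatorname{aff}P\cap\{\varphi_1\cdot w=y_1,\dots,\varphi_a\cdot w=y_a\}.$$
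Hence $p\in T$. Likewise $q\in T$.

In rank one, the closure of a cell $C$ is the union of the cells $C'\le C$. Suppose the cells meeting $T$ split into two nonempty classes with no comparabilities between them. Then $T$ would be a disjoint union of two nonempty closed subsets, which is impossible. The required sequence therefore exists. ∎

**Theorem 4.2 (Level-by-level connectivity).** *Let $Q$ be a facet such that $\operatorname{rec}Q$ spans $\operatorname{lin}Q$. For every facet $P$ there is a chain*
$$P=P_0>R_1<P_1>\dots>R_t<P_t=Q$$
*of facets $P_i$ and ridges $R_i$ such that*
$$d_j(R_i)\ge\min\{d_j(P),\,d-1\}\qquad\text{for all }i\text{ and all }1\le j\le n .$$

*Proof.* Put $r_j=\min\{d_j(P),d-1\}$.

*Step 1: choice of $\varphi$.* We choose $\varphi$ with two properties.

* (i) The map $\varphi$ has rank $d-1$ on $\operatorname{lin}Q$, and its kernel contains a point $e$ of the relative interior of $\operatorname{rec}Q$.
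* (ii) For every $J\subset\{1,\dots,d-1\}$ and every $j$, the map $(\varphi_a)_{a\in J}$ has rank $\min\{|J|,d_j(P)\}$ on $V_j(P)$.

Among real matrices, (i) is a nonempty open condition, because $\operatorname{rec}Q$ has interior points in $\operatorname{lin}Q$. Condition (ii) is open and dense. So some rational matrix satisfies both. Scale it so that its entries are even integers.

*Step 2: $\varphi(Q)=\Gamma^{d-1}$.* Let $y\in\Gamma^{d-1}$ and $q'\in Q$. By (i), there is $h\in\Gamma^m$, with all levels in $\operatorname{lin}Q$, such that $\varphi(q'+h)=y$. For real $\rho$, put
$$q=q'+h+(\rho e,0,\dots,0).$$
Then $\varphi(q)=y$.

Let $s$ be the sign vector of $Q$. If $u_i$ vanishes on $\operatorname{lin}Q$, then $\lambda_i(q)=\lambda_i(q')$. Otherwise $s_i\,u_i\cdot e>0$, so $\lambda_i(q)$ has sign $s_i$ for large $\rho$. Hence $q\in Q$ for large $\rho$.

*Step 3: general sections miss the small cells.* Consider the real affine space
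$$\mathcal A=\operatorname{aff}P\times\Gamma^{(d-1)m},\qquad \operatorname{aff}P=\prod_j\operatorname{aff}\sigma_j(P).$$
We claim that there is a finite union $\mathcal E$ of proper affine subspaces of $\mathcal A$ with the following property. If $(p,z)\notin\mathcal E$, then every $C\in\Sigma$ meeting $M(\varphi(p),z)$ satisfies $d_j(C)\ge r_j$ for all $j$.

Fix $C$ and $j$ with $d_j(C)<r_j$. For each $a$, fix a pair of terms in (3). There are finitely many such choices. Suppose that the two terms of every chosen pair agree at some $w\in C$, with $y=\varphi(p)$. At level $j$, these $d-1$ equations read
$$\psi(w_j)=\Lambda(p_j,z_j),$$
where $z_j$ is the $j$-th level of $z$, and $\psi,\Lambda$ are linear maps to $\mathbb R^{d-1}$ determined by the pairs.

Let $J$ be the set of $a$ for which the pair is $\{y_a,\varphi_a\cdot w\}$. For $a\in J$, the component $\Lambda_a$ is $\varphi_a\cdot p_j$. For $a\notin J$, the component $\Lambda_a$ involves an entry of $z_j$ that occurs in no other component. By (ii), the rank of $\Lambda$ on $V_j(P)\times\mathbb R^{(d-1)m}$ is therefore
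$$(d-1-|J|)+\min\{|J|,d_j(P)\}\ \ge\ r_j .$$
On the other hand, $\psi(w_j)$ lies in the fixed affine space $\psi(\operatorname{aff}\sigma_j(C))$, which has dimension less than $r_j$. So $(p,z)$ lies in a proper affine subspace of $\mathcal A$ that depends only on our choices. This proves the claim.

*Step 4: conclusion.* The set $\prod_j\sigma_j(P)\subset P$ is open in $\operatorname{aff}P$. So we can choose $p\in P$ such that $\{p\}\times\Gamma^{(d-1)m}$ is not contained in $\mathcal E$. The $z$ with $(p,z)\notin\mathcal E$ then form a dense set.

Put $y=\varphi(p)$. By Step 2, choose $q\in Q$ with $\varphi(q)=y$. Finally choose $z$, with $(p,z)\notin\mathcal E$, whose first-level entries are so large that (4) holds.

Lemma 4.1 gives a sequence of cells from $P$ to $Q$. By Step 3, each of them satisfies $d_j\ge r_j$ for all $j$. Since $r_n=d-1$, each is a facet or a ridge. After repetitions are removed, facets and ridges alternate. ∎

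**Proof of Theorem 1(b).** Put $\kappa=k-\lfloor k/d\rfloor$. This is a nondecreasing function of $k$, and $\kappa<k$.

First let $P'$ be a facet with $\dim\overline{P'}\ge\kappa+1$, and let $x,x'\in\overline{P'}\setminus Z$. Write $Z$ as a finite union of polyhedra $Z_\alpha$. The affine spans of $Z_\alpha\cup\{x\}$ and of $Z_\alpha\cup\{x'\}$ have dimension at most $\kappa$. Choose $x''$ outside all of them in $\prod_j\sigma_j(P')$, which is the relative interior of $\overline{P'}$. The segments $[x,x'']$ and $[x'',x']$ avoid $Z$, and they lie in $P'$ except possibly for $x$ and $x'$.

Now fix $Q$ as in Lemma 2.2 and a point $x_0\in Q\setminus Z$. Let $x\in B(X)\setminus Z$ have local dimension at least $k$. Then $x\in\overline P$ for some facet $P$ with $k'=\dim\overline P\ge k$. By (2), at most $\lfloor k'/d\rfloor$ indices $j$ have $d_j(P)=d$. So the ridges of Theorem 4.2 satisfy
$$\dim\overline{R_i}\ \ge\ \sum_j\min\{d_j(P),d-1\}\ \ge\ k'-\lfloor k'/d\rfloor\ \ge\ \kappa .$$
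Thus each $R_i$ contains a point outside $Z$. By Lemma 3.1, this point lies in $\overline{P_{i-1}}\cap\overline{P_i}$, and every $\overline{P_i}$ has dimension at least $\kappa+1$.

Applying the previous paragraph to $P_0,\dots,P_t$ joins $x$ to $x_0$ by a path of the required kind. Any two such points $x$ are then joined through $x_0$. ∎

**Proof of Corollary 3.** Let $\Delta$ be the given polyhedral structure. Extend $K$ so that $v$ is onto $\mathbb R$. Add forms to the arrangement so that each polyhedron of $\Delta$ is a union of cells.

Now regard $v$ as the valuation $(0,v)$ with values in $\mathbb R^2_{\rm lex}$. By quantifier elimination for divisible ordered groups, the same sign vectors occur. All $\gamma_{i1}$ vanish, so the first level of any point of a cell $C$ lies in $\operatorname{rec}C$. With Lemma 3.1 this gives $d_1(C)=\dim\operatorname{rec}C$. Theorem 4.2, with $j=1$, proves the corollary for the subdivision $\Sigma$.

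Each facet $F$ of $\Delta$ is a finite union of closed facets of $\Sigma$. Its recession cone is the union of theirs, so one of them has the same recession dimension as $F$. Replace each facet in a chain for $\Sigma$ by the facet of $\Delta$ containing it. Consecutive facets then either coincide or share a ridge of $\Delta$ containing the corresponding ridge of $\Sigma$. That ridge has recession dimension at least $r$. ∎

## 5. Homotopy type

The spaces glued in this section are finite unions of closed polyhedra, so inclusions among them are CW pairs.

Let $\sigma$ be a relatively open $k$-dimensional polyhedron whose closure contains no line, and put $\partial\sigma=\overline\sigma\setminus\sigma$. If $\sigma$ is bounded, then $(\overline\sigma,\partial\sigma)\cong(D^k,S^{k-1})$. If $\sigma$ is unbounded, the pair is homeomorphic to a closed half-space and its boundary.

We use the following observation twice. Let $\mathcal P$ be the set of relatively open cells of a finite polyhedral complex with support $\mathbb R^m$. Suppose $T=\bigsqcup_{\sigma\in\mathcal P}\sigma\times T_\sigma$, with $T_\sigma\subset\mathbb R^{m(n-1)}$. Then
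$$\overline T=\bigsqcup_{\sigma\in\mathcal P}\sigma\times B_\sigma,\qquad B_\sigma=\bigcup_{\tau\ge\sigma}\overline{T_\tau}.\tag{5}$$
In particular, $B_\tau\subset B_\sigma$ whenever $\sigma\le\tau$.

**Proposition 5.1.** *Let $T$ be a union of cells $C$ of an arrangement in $\Gamma^m$, all with $\dim\operatorname{lin}C\le d$. Let $W=\bigcap_iu_i^\perp$. Then $\overline T$ is empty or homotopy equivalent to a finite CW complex of dimension at most $d-\dim W$.*

*Proof.* We induct on $n$. After splitting off a factor $W^n$, we may assume $W=0$. Let $\mathcal P$ be the set of cells of the real arrangement $(\lambda_{i1})_i$. Their closures contain no lines.

For $\sigma\in\mathcal P$, let $I(\sigma)$ be the set of $i$ such that $\lambda_{i1}$ vanishes on $\sigma$. Suppose $w_1\in\sigma$. For $i\notin I(\sigma)$, the sign of $\lambda_i(w)$ is a nonzero constant. For $i\in I(\sigma)$, it is the sign of the truncated form $\lambda_i'=(\lambda_{i2},\dots,\lambda_{in})$. Hence $T=\bigsqcup\sigma\times T_\sigma$, where $T_\sigma$ is a union of cells of the rank $n-1$ arrangement $(\lambda_i')_{i\in I(\sigma)}$, all with $\dim\operatorname{lin}\le d$.

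If $\tau\ge\sigma$, then $I(\tau)\subset I(\sigma)$. So $\bigcup_{\tau\ge\sigma}T_\tau$ is also a union of cells of $(\lambda_i')_{i\in I(\sigma)}$ with $\dim\operatorname{lin}\le d$. The space $\bigcap_{i\in I(\sigma)}u_i^\perp$ is the direction space of $\sigma$.

By induction, $B_\sigma$ is empty or homotopy equivalent to a finite complex $E_\sigma$ with
$$\dim E_\sigma\le d-\dim\sigma .$$
In the base case $n=1$ this holds directly: $B_\sigma$ is empty or a point, and it is a point only if $\dim\sigma\le d$.

Build $\overline T$ by adding the nonempty pieces of (5) in order of nondecreasing $\dim\sigma$. Each step glues $\overline\sigma\times B_\sigma$ to the previous space along $\partial\sigma\times B_\sigma$.

If $\sigma$ is unbounded, the new space deformation retracts onto the previous one. Suppose $\sigma$ is bounded, of dimension $k$. By homotopy invariance of gluing along cofibrations, the step amounts to attaching $D^k\times E_\sigma$ along a map defined on $S^{k-1}\times E_\sigma$. We may take this map to be cellular. The step then adds finitely many cells, of dimension at most $k+(d-k)=d$. ∎

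A *tropical polynomial* is an expression $F=\min_{u\in A}(\gamma_u+u\cdot w)$ with finite nonempty support $A\subset\mathbb R^m$ and coefficients $\gamma_u\in\Gamma$. Let $T(F)$ be the set where the minimum is attained at least twice, and let $B(F)$ be its closure.

The *tropical product* $F\odot G$ is obtained by expanding the sum $F+G$ and keeping the least coefficient of each exponent. Its support is the Minkowski sum of the two supports. It has a unique minimizing exponent at $w$ exactly when both factors do. Hence
$$T(F\odot G)=T(F)\cup T(G).\tag{6}$$

**Proposition 5.2.** *If the support of $F$ has affine dimension $r$, then the pair $(\mathbb R^{mn},B(F))$ is $(r-1)$-connected.*

*Proof.* For $r=0$ there is nothing to prove. We induct on $n$, starting from $n=0$. In that case both spaces are a point when $r\ge1$.

Let $n\ge1$. After splitting off a linear factor, we may assume $r=m$. Let $\mathcal P$ be the decomposition of $\mathbb R^m$ into the regions $\sigma$ on which the set $A_\sigma$ of minimizers of $\gamma_{u1}+u\cdot x$ is constant. This is the usual complex dual to the regular subdivision of $A$. Its closed cells contain no lines, and
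$$\dim\operatorname{aff}A_\sigma=m-\dim\sigma,\qquad A_\tau\subset A_\sigma\ \text{ for }\tau\ge\sigma .$$

Let $F_\sigma$ be the rank $n-1$ tropical polynomial with support $A_\sigma$ and coefficients $(\gamma_{u2},\dots,\gamma_{un})$. Then $T(F)=\bigsqcup\sigma\times T(F_\sigma)$. By (5) and (6), the fibre of $B(F)$ over $\sigma$ is
$$B_\sigma=B\Bigl(\bigodot_{\tau\ge\sigma}F_\tau\Bigr).$$
Put $k=\dim\sigma$. The support of this product has affine dimension $m-k$. By induction, the pair $(\mathbb R^{m(n-1)},B_\sigma)$ is $(m-k-1)$-connected.

Build $\mathbb R^{mn}$ from $B(F)$ by adding the sets $\sigma\times\mathbb R^{m(n-1)}$ in order of nondecreasing $\dim\sigma$. Each step glues $\overline\sigma\times\mathbb R^{m(n-1)}$ along
$$(\partial\sigma\times\mathbb R^{m(n-1)})\cup(\overline\sigma\times B_\sigma).$$
Up to homotopy equivalence relative to the subspace, the pair $(\overline\sigma,\partial\sigma)$ has relative cells only in dimensions at least $k$. Likewise $(\mathbb R^{m(n-1)},B_\sigma)$ has relative cells only in dimensions at least $m-k$ [H, Corollary 4.19]. So, up to homotopy, each step attaches only cells of dimension at least $m$. The pair $(\mathbb R^{mn},B(F))$ is therefore $(m-1)$-connected. ∎

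**Proof of Theorem 1(c).** The first statement is Proposition 5.1 applied to $\Sigma$.

Let $X$ be a hypersurface. By (R3) in rank $n$, we have $B(X)=B(F)$ for a tropical polynomial $F$ whose support has affine dimension $r$. By Proposition 5.2, $B(F)$ is $(r-2)$-connected.

Apply Proposition 5.1 to the arrangement of pairwise differences of the terms of $F$. Here $d=m-1$ and $\dim W=m-r$, so $B(F)$ is homotopy equivalent to a finite complex of dimension at most $r-1$. An $(r-2)$-connected complex of dimension at most $r-1$ is homotopy equivalent to a wedge of $(r-1)$-spheres. ∎

## 6. Sharpness: proof of Theorem 2

Put $m=d+1\ge2$. Let $F$ be a tropical polynomial with full-dimensional support in $\mathbb Z^m$ and coefficients in $\mathbb Z^n$. Each element of $\mathbb Z^n$ is the valuation of infinitely many elements of $K$. So the Laurent polynomials over $K$ whose coefficients have the valuations prescribed by $F$ are Zariski dense among those with the same support.

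By Bertini's theorem, one of them defines a geometrically irreducible hypersurface $X$. By (R3) in rank $n$, we have $B(X)=B(F)$. It therefore suffices to construct suitable tropical polynomials.

### The basic example

Index the coordinates as $w^0,\dots,w^d$. Given $k$ with $d\le k\le nd$, write
$$k=k_1+\dots+k_d,\qquad k_b\in\{\lfloor k/d\rfloor,\lceil k/d\rceil\}\subset\{1,\dots,n\}.$$
Let $\alpha_0=0$. For $b\ge1$, let $\alpha_b\in\mathbb Z^n$ be the standard basis vector with index $n+1-k_b$. Define
$$F_k=\min_{0\le b\le d,\ \varepsilon=\pm1}\bigl(\alpha_b+\varepsilon w^b\bigr).$$
Its Newton polytope is a cross-polytope. There are three kinds of pairs of terms.

1. The two terms with the same index $b\ge1$ are never both minimal. If they agree, their value is $\alpha_b>0$, whereas $\min(w^0,-w^0)\le0$.

2. The two terms with $b=0$ are both minimal exactly on the box $\{0\}\times\prod_{b\ge1}[-\alpha_b,\alpha_b]$. Let $E_k$ be the closure of this box. The lexicographic interval $[-\alpha_b,\alpha_b]$ has closure $\{0\}^{n-k_b}\times[-1,1]\times\mathbb R^{k_b-1}$. Hence $\dim E_k=k$.

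3. Two terms with indices $b<c$ are both minimal on a convex subset of the $nd$-dimensional affine space
$$\alpha_b+\varepsilon w^b=\alpha_c+\varepsilon'w^c.\tag{7}$$
This subset has nonempty interior in that space. Indeed, make the common value very negative at level one and set the other coordinates to zero. All other terms are then strictly larger at level one, which is an open condition.

Thus $B(F_k)=E_k\cup G_k$, where $G_k$ is a finite union of closed $nd$-dimensional polyhedra, each contained in a space (7).

In (7) we have $c\ge1$, and the equation determines $w^c$ from $w^b$. So that space, and every translate of it, meets $E_k$ in dimension at most
$$k-k_c\le k-\lfloor k/d\rfloor<k.\tag{8}$$

### Part (b)

Put $Z=E_k\cap G_k$. By (8), $\dim Z\le k-\lfloor k/d\rfloor$. The set $B(F_k)\setminus Z$ is the disjoint union of the nonempty relatively closed sets $E_k\setminus Z$ and $G_k\setminus Z$. Every point of $B(F_k)$ has local dimension at least $k$, so $Z$ separates two such points. By Theorem 1(b), its dimension is exactly $k-\lfloor k/d\rfloor$.

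### Part (a)

For each $k\in D$, translate $F_k$ by $(k,0,\dots,0)\in\mathbb Z^n$ in the coordinate $w^0$. Let $F$ be the tropical product of these translates. By (6), $B(F)$ is the union of the translated sets $E_k$ and $G_k$ for $k\in D$. Since $nd\in D$, every local dimension lies in $D$.

The translated sets $E_k$ are pairwise disjoint. By (8), each meets the union of all the translated sets $G_{k'}$ in dimension less than $k$. So a general point of the translate of $E_k$ has local dimension exactly $k$.

### Part (c)

Return to the coordinates $w^1,\dots,w^m$. Let $\alpha=(1,0,\dots,0)$ and
$$F=\min\bigl(0,\ \alpha+w^1,\dots,\alpha+w^m,\ \alpha-w^1-\dots-w^m\bigr).$$
Let $S\cong S^d$ be the boundary of the simplex $\{x\in\mathbb R^m:x_b\ge-1,\ \sum x_b\le1\}$. The map $x\mapsto(x,0,\dots,0)$ embeds $S$ in $T(F)$.

If $w_1$ lies in the interior of the simplex, then the term $0$ is the unique minimum. Hence $w_1\ne0$ on $B(F)$. Projecting $w_1$ radially onto $S$ gives a retraction $B(F)\to S$. Therefore $H_d(B(F);\mathbb Z)\ne0$. ∎
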